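\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Proof{{\it Proof. }}
\def\ctd{\hfill$\Box$\medskip}
\def\OO{\mathbb O}
\def\MM{\mathbb M}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\K{\mathcal K}
\def\gr{\operatorname{gr}}
\def\p{\partial}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]

\begin{document}
\title{Finite generation of the center of the free alternative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Alt[X]$ be the free alternative algebra of countable rank over a field of characteristic 0. We prove that its center and its associative center are finitely generated as verbal subspaces, and hence as verbal subalgebras. This answers questions of Shestakov and Sverchkov. More generally, every verbal subspace ($T$-space) of $Alt[X]$ is finitely generated. For the central elements $u_n$ of Shestakov and Sverchkov we give explicit generators: all $u_n$ are consequences of $u_4$, $u_8$ and $u_{12}$.
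\end{abstract}

\section{An Introduction}

An element of the center of the free alternative algebra $Alt[X]$ is a function with central values in every alternative algebra. Such functions are hard to find, and the known ones were discovered one at a time or in series \cite{Dor,Fil,HP,ShZh}. The center $Z$ and the associative center $N$ of $Alt[X]$ are {\em $T$-spaces}, that is, subspaces invariant under all endomorphisms. It is natural to ask whether all their elements can be obtained from finitely many by substitutions.

Shestakov and Sverchkov \cite{SS} studied the series
\[
u_n=([a^2,x_1,\ldots,x_{n-1}],a,x_n)-([a,x_1,\ldots,x_{n-1}],a^2,x_n),
\]
where the commutators are left-normed. They proved in characteristic 0 that $u_n$ is central and skew-symmetric in the $x_i$, and that it is nonzero exactly for $n=4m,\,4m+1$ with $m\geq1$. They asked whether the verbal subalgebra generated by the $u_n$ is finitely generated, and they noted that the same question was open for $Z$ and for $N$.

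We answer all three questions in the affirmative. Our main result (Theorem \ref{main}) is the following.

\smallskip
{\it Over a field of characteristic $0$, every $T$-space of $Alt[X]$ is finitely generated. In particular, this is true for $Z$ and $N$.}
\smallskip

\noindent We also show that $u_4,u_8,u_{12}$ generate the $T$-space of all the $u_n$ (Theorem \ref{un}).

The closest earlier results are Shchigolev's theorem that $T$-spaces of the free associative algebra are finitely generated in characteristic 0 \cite{Shc2}, which extends work of Kemer \cite{Kem} and Grishin \cite{Gr}, and Iltyakov's finite basis theorem for finitely generated alternative PI-algebras \cite{Il}. Results on identities do not apply to $Z$ or $N$, since these are not ideals and only substitutions may be used to generate them. We use Shchigolev's theorem modulo the associator ideal only, and it is not needed for $Z$.

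Section 2 contains three lemmas on alternative superalgebras. In Section 3 we pass to finitely generated superalgebras by Kemer's method, using the nilpotency of the radical of $Alt[X]$ \cite{ZS}. Section 4 proves a chain condition for certain tensor products. It combines a leading term argument, close to that of Sam and Snowden \cite{SamSn}, with the Artin--Rees lemma. For tensor products of polynomial algebras such a chain condition is known \cite{FKK,SamSn}. The idea of producing multiplication by traces through substitutions comes from the associative theory \cite{Gr,Kem,Shc2}. The theorems are proved in Section 5.

\section{Multiplicative envelopes of alternative superalgebras.}

The ground field $F$ has characteristic 0. A $T$-space is determined by its multilinear elements, so strict inclusions of $T$-spaces survive extension of scalars. We may therefore assume that $F$ is algebraically closed.

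Algebras need not have a unit. Homomorphisms of superalgebras are even, and ideals and bimodules are graded. Identities are written without signs and are applied to superalgebras by the Koszul rule. We write $[a,b]$ for the ordinary commutator, $[a,b]_s$ for the supercommutator, and $a\circ b=ab+ba$. In an alternative superalgebra a product of ideals is an ideal.

For an alternative superalgebra $B$, let $\E(B)$ be its unital universal multiplicative envelope. It is generated by the operators $L_a,R_a$, and its left modules are the alternative $B$-bimodules. Put
\[
\Delta(a,b)v=(a,b,v),\qquad \p(a,b)=L_{[a,b]_s}-R_{[a,b]_s}-3\Delta(a,b).
\]
The operator $\p(a,b)$ is skew-symmetric in $a,b$ and is a derivation of any alternative superalgebra containing $B$. We use the standard identities \cite{Sch,ZSSS}
\begin{gather}
6(a,b,c)=[[a,b]_s,c]_s+[[b,c]_s,a]_s+[[c,a]_s,b]_s,\label{jac}\\
L_{ab}-L_aL_b=R_bR_a-R_{ab}=[L_a,R_b]_s=\Delta(a,b),\label{LR}\\
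\Delta(a,b)^2=L_{[a,b]_s}\Delta(a,b),\label{DD}\\
\p(ab,c)=\p(a,bc)+\p(b,ca).\label{cyc}
\end{gather}
Let $B$ be generated by a set $Y$ of homogeneous elements. By \eqref{cyc} and induction on the length of $a$,
\begin{equation}\label{move}
\p(a,c)=\sum_{y\in Y}\p(y,\varphi^a_y(c)),
\end{equation}
where $\varphi^a_y$ is a linear combination of products of multiplications and the parity operator $c\mapsto(-1)^{|c|}c$. A similar way of moving factors into one argument is used in \cite{Sh22}.

By \eqref{LR}, the space $\mathcal L=L_B+R_B+\p(B,B)$ is a Lie superalgebra. Filter $\E(B)$ by the number of factors from $\mathcal L$. Then $\gr\E(B)$ is supercommutative. Let $\mathfrak m$ be its ideal generated by $L_B$ and $R_B$, and let $a_1\wedge\cdots\wedge a_{2m}$ be the image of $\p(a_1,a_2)\cdots\p(a_{2m-1},a_{2m})$ in $\gr\E(B)/\mathfrak m$.

\begin{Lem}\label{pbw}
We have $\mathfrak m^3=0$. The function $a_1\wedge\cdots\wedge a_{2m}$ is super skew-symmetric. The algebra $\gr\E(B)/\mathfrak m$ is spanned by $1$ and the values of these functions with $a_1,\ldots,a_{2m-1}\in Y$.
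\end{Lem}
\Proof
By \eqref{LR}, $L_aL_b=R_aR_b=0$ in $\gr\E(B)$, so $\mathfrak m^3=0$. By \eqref{DD}, $\p(a,b)^2\in\mathfrak m$, and the linearization of this relation gives the skew-symmetry. Thus \eqref{move} applies to any pair of arguments. Applying it to the pairs $(a_i,a_{2m})$ proves the last assertion.
\ctd

An ideal $I$ of $B$ {\em acts nilpotently} if $L_I$ and $R_I$ generate a nilpotent ideal of $\E(B)$. Such an ideal is nilpotent, since a product of sufficiently many factors, however bracketed, contains a long sequence of successive multiplications. Let $W(B)$ be the ideal generated by all supercommutators and all products of two odd elements.

\begin{Lem}\label{solv}
Suppose that $Y$ contains only finitely many odd elements. Then every solvable ideal $I\subseteq W(B)$ acts nilpotently.
\end{Lem}
\Proof
Passing to the quotient by the last nonzero term of the derived series and using induction, we may assume that $I^2=0$.

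Let $J\subseteq I$ be an ideal. For $k,k'\in J$, the operators $L_kL_{k'}$, $R_kR_{k'}$ and $[L_k,R_{k'}]_s$ are scalar multiples of $\p(k,k')$ by \eqref{LR}. Hence any product of three multiplications by elements of $J$ lies in the ideal generated by $\p(J,J)$. Since $JV+VJ$ is a subbimodule of every bimodule $V$, we obtain:

$(*)$ {\it if $\p(J,J)$ lies in a nilpotent ideal of $\E(B)$, then $J$ acts nilpotently.}

Let $I'$ be the ideal generated by $[I,B]_s$. The function
\[
f(k_1,k_2,k_3,k_4)=\p(k_1,k_2)\p(k_3,k_4)=9L_{k_1}L_{k_2}L_{k_3}L_{k_4}
\]
is super skew-symmetric on $I$. By \eqref{cyc}, $\p(ak,k')=\p(k,k'a)$ for $k,k'\in I$. So a left factor of one argument of $f$ can be made a right factor of any other argument, and conversely. Moving $a$ from the first argument to the second, then to the third and back to the first, we get $f([a,k]_s,I,I,I)=0$. The elements $k$ with $f(k,I,I,I)=0$ form an ideal, which therefore contains $I'$. Thus $\p(I',I')^2=0$. The space $\p(I,I)$ is supercentral in $\E(B)$, because these derivations annihilate $B$. By $(*)$, the ideal $I'$ acts nilpotently.

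By \eqref{jac}, $I/I'$ is a module over the associative supercommutative quotient of $B$. Put $I_0=I$ and $I_{j+1}=I'+B_1I_j$, where $B_1$ is the odd part of $B$. These are ideals, and $I_j=I'$ for large $j$ by the assumption on $Y$. Consider the elements $u\in B$ such that
\[
uI_j+I_ju\subseteq I_{j+1},\qquad \p(u,I_j)\subseteq\p(B,I_{j+1}).
\]
By \eqref{cyc}, they form an ideal that contains the supercommutators and the products of two odd elements. This ideal contains $W(B)$, so $\p(I_j,I_j)\subseteq\p(B,I_{j+1})$. By $(*)$ and descending induction on $j$, every $I_j$ acts nilpotently.
\ctd

Now let $B=B(Y)$ be the free alternative superalgebra on $Y$. Let $K$ be the ideal of graded identities of some alternative superalgebra, and put $\bar B=B/K$. Let
\[
\Omega(\bar B)=\bigoplus_{y\in Y}\E(\bar B)\,dy
\]
be the free $\bar B$-bimodule, and let $d:B\to\Omega(\bar B)$ be the derivation with $y\mapsto dy$. Every derivation of $B$ into a $\bar B$-bimodule factors through $d$.

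Homomorphisms of free superalgebras act on $\bar B$, $\E(\bar B)$ and $\Omega(\bar B)$. Maps and subspaces compatible with these actions are called {\em natural}. They are also compatible with every even derivation $\theta$, as one sees from the coefficient of $\varepsilon$ in the substitution $y\mapsto y+\varepsilon\theta(y)$. The next lemma is a form of the usual argument that homology does not depend on a presentation.

\begin{Lem}\label{layers}
The kernel $H$ of $d:K/K^2\to\Omega(\bar B)$ is, as a $\bar B$-bimodule, a natural subquotient of $\E(\bar B)\otimes\bar B\otimes\bar B$. For $i\geq1$, the space $K^i/K^{i+1}$ is a natural quotient of a finite direct sum of copies of $(K/K^2)^{\otimes i}$.
\end{Lem}
\Proof
Let $B'$ be the free alternative superalgebra on the graded vector space $\bar B$, with generators $\langle a\rangle$, and let $K'$ be the kernel of $B'\to\bar B$. The ideal $K'$ is generated by the elements $\langle a\rangle\langle b\rangle-\langle ab\rangle$. Hence $K'/K'^2$ is a natural quotient of $\E(\bar B)\otimes\bar B\otimes\bar B$.

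Choose homomorphisms $\alpha:B\to B'$ and $\beta:B'\to B$ over $\bar B$. Two homomorphisms $B\to B'$ that induce the same map to $\bar B$ differ modulo $K'^2$ by a derivation into $K'/K'^2$, and this derivation vanishes on $H$. So the bimodule map $H\to K'/K'^2$ induced by $\alpha$ does not depend on $\alpha$ and is natural. For the same reason $\beta\alpha$ is the identity on $H$, so this map is injective. For the last assertion, take one copy for each arrangement of brackets.
\ctd

\section{Reduction to finitely generated superalgebras.}

Put $A=Alt[X]$, where $X$ is countably infinite, and let $D$ be the associator ideal of $A$. Let $\OO$ be the Cayley--Dickson algebra over $F$ and $T(\OO)\subset A$ its ideal of identities. The radical of $A$ is $R=D\cap T(\OO)$ by a theorem of Shestakov \cite{Sh75}, and it is nilpotent by a theorem of Zelmanov and Shestakov \cite{ZS}.

The element $h(a,b)=[[a,b]^2,a]$ lies in $N$ \cite{ZSSS}. For $v\in N$ we have $v(a,b,c)=(va,b,c)=(a,b,c)v$. Hence the commutator of two elements of $N$ annihilates all associators. It therefore belongs to the largest ideal contained in $N$, and that ideal annihilates $D$ \cite[Chapter 8]{ZSSS}. Let $U$ be the $T$-ideal generated by $[h(a,b),h(c,e)]$. Then
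\[
U\subseteq N\cap T(\OO),\qquad UD=DU=0.
\]

\begin{Lem}\label{U2}
$U^2\cap D=0$.
\end{Lem}
\Proof
Let $T$ be the free associative algebra $A/D$ with a unit adjoined, and let $\bar U$ be the image of $U$ in $T$. The ideal $U$ is an associative $T$-bimodule. Its multiplication is $T$-balanced and vanishes when one factor lies in $U\cap D$. So it defines a surjection $\bar U\otimes_T\bar U\to U^2$. Right ideals of $T$ are free modules \cite{Cohn}, so the composite $\bar U\otimes_T\bar U\to U^2\to T$ is injective. Hence $U^2\to T$ is injective.
\ctd

A polynomial representation of the general linear group {\em lies in a hook} if, for some $d$, all its Young diagrams satisfy $\lambda_{d+1}\leq d$. This property passes to subquotients and extensions, and to tensor products by the Littlewood--Richardson rule. The exterior algebra $\Lambda(FX)$ has it. So does the relatively free algebra of any associative PI-variety \cite{AR}.

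\begin{Lem}\label{hook}
The algebra $A/U^2$ lies in a hook.
\end{Lem}
\Proof
Suppose that $I$ is a $T$-ideal and $\bar A=A/I$ lies in a hook. By Lemma \ref{pbw}, $\gr\E(\bar A)$ has a filtration whose factors are quotients of
\[
(\bar A\oplus\bar A)^{\otimes i}\otimes\bigl(F\oplus(\Lambda(FX)\otimes\bar A)\bigr),\qquad i=0,1,2.
\]
So $\E(\bar A)$ lies in a hook. By Lemma \ref{layers}, the same is true of $A/I^2$.

Now $A/(D+U)$ is an associative PI-algebra. The space $(D+U)/(R+U)$ is a quotient of $D/R\subseteq A/T(\OO)$, whose diagrams have at most 8 rows. Hence $A/(R+U)$ lies in a hook. The ideal $R+U$ is solvable modulo $U^2$, so it remains to apply the first paragraph several times.
\ctd

From now on $B$ is the free alternative superalgebra on countably many even and countably many odd variables. For a $T$-space $S\subseteq A$, let $\tilde S\subseteq B$ be the span of the values of the superized multilinear elements of $S$. It is invariant under even derivations. Superization respects sums, intersections and products. For a multigraded space $V$ and a set of variables $Y$, we write $V(Y)$ for the part of $V$ that involves only variables from $Y$.

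Let $M_{p|q}$ denote the matrix superalgebra, put $\MM=M_{1|1}$, and give $\OO$ the trivial grading. {\it In the rest of the paper $K$ is the ideal of graded identities of $\OO\oplus\MM$, and $\bar B=B/K$.}

\begin{Prop}\label{Knil}
For every finite set $Y$ there is an $n$ with $K^n(Y)\subseteq\tilde U^2$.
\end{Prop}
\Proof
We work in $B(Y)$. Its quotient by $\tilde D+\tilde U$ is a finitely generated associative superalgebra whose even part is PI. So this quotient is a PI-algebra \cite{BC}, and its Jacobson radical is nilpotent \cite{Br}. The radical is the intersection of the kernels of the homomorphisms onto finite-dimensional simple superalgebras. These are of the form $M_{p|q}$ or $M_r(F[\epsilon])$, with $\epsilon$ odd and $\epsilon^2=1$. In their Grassmann envelopes the values of $h$ must commute.

In the envelope of $M_{p|q}$ with $p+q\geq3$, let $f_{ij}$ be the matrix units multiplied by independent Grassmann monomials of the appropriate parities. For $a=e_{22}+2e_{33}$, the elements
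\[
h(a,f_{12}+f_{23})=2f_{12}f_{23},\qquad h(a,f_{21}+f_{32})=-2f_{32}f_{21}
\]
do not commute. The envelope of $M_r(F[\epsilon])$ is the matrix algebra over the Grassmann algebra with generators $g_i$. If $r\geq2$, then
\[
h((1+g_1)e_{11},\,g_2e_{11}+e_{12})=-2g_1g_2e_{12}
\]
does not commute with the analogous value $-2g_3g_4e_{21}$. Only $F$, $M_2(F)$, $\MM$ and $F[\epsilon]$ remain, and each of them embeds in $\OO$ or $\MM$. Therefore $K$ is nilpotent modulo $\tilde D+\tilde U$.

The quotient of $B(Y)$ by $\widetilde{T(\OO)}$ embeds, by generic elements, in $\OO\otimes\Phi$, where $\Phi$ is a finitely generated free supercommutative algebra. The image of $K$ lies in the nilpotent ideal generated by the odd generators of $\Phi$. Since $(D+U)\cap T(\OO)=R+U$, it follows that $K$ is solvable modulo $\tilde U^2$.

Finally, $B/W(B)$ is spanned by the monomials in commuting variables of which at most one is odd. These are separated by the homomorphisms into $F1+Fe_{12}\subset\MM$. Thus $K\subseteq W(B)$, and Lemma \ref{solv} applies to $B(Y)/\tilde U^2(Y)$.
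\ctd

For odd $y,y'\in\MM$ the matrix $yy'+y'y$ is scalar. Hence, for odd variables $y,y'$,
\begin{equation}\label{central}
\p(y,y')B\subseteq K,\qquad\text{and $\p(y,y')$ is central in }\E(\bar B).
\end{equation}
Let $E$ be the polynomial algebra on the symbols $\p(y,y')=\p(y',y)$, where $y,y'$ are odd variables. By \eqref{central}, $E$ acts on every $\bar B$-bimodule by bimodule endomorphisms.

\section{Ascending chains in tensor products.}

We consider the following spaces, which depend naturally on a graded set of variables.
\begin{itemize}
\item The relatively free graded algebras $P_\OO$ and $P_\MM$ of $\OO$ and $\MM$. We call them {\em quadratic}. Both are ordinary alternative algebras, and $\bar B\subseteq P_\OO\oplus P_\MM$.
\item The algebra $C$ of ordinary commutative polynomials without constant term. Let $C_1$ be its odd part and $C_0$ its even part with a unit adjoined.
\item The sum of symmetric powers $\Sigma=\bigoplus_{m\geq2}S^{2m}_{C_0}(C_1)$.
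\item The spaces $\E(\bar B)$, $\Omega(\bar B)$, $\E(C)$ and $\Omega(C)$. In the last two, $C$ is treated as an ordinary alternative algebra, with parities ignored.
\end{itemize}
The algebra $E$ acts on $\E(\bar B)$ and $\Omega(\bar B)$. On $\Sigma$ we let $\p(y,y')$ act as multiplication by $y\cdot y'\in S^2_{C_0}(C_1)$. On the other spaces it acts as zero.

Divide the variables into finitely many {\em sorts} and finitely many {\em constants}. A sort is an infinite set of variables of one parity, and the sorts are totally ordered. A constant is a single variable. Choose $P_1,\ldots,P_r$ from the above list. Choose sets $Y_1,\ldots,Y_r$, each a union of some sorts and some constants, such that every constant belongs to exactly one $Y_i$. The part $\M$ of
\[
P_1(Y_1)\otimes\cdots\otimes P_r(Y_r)
\]
that is linear in every constant is called a {\em model}. A model is {\em basic} if each factor is quadratic, $C$ or $\Sigma$. The following operators on $\M$ are {\em admissible}.
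\begin{itemize}
\item[(a)] The derivations $x\mapsto x'$, where $x$ and $x'$ have the same sort.
\item[(b)] The derivations $x\mapsto wx$, where $w$ is an even monomial in variables whose sorts are not later than the sort of $x$.
\item[(c)] The sums $p_e=\sum_i1\otimes\cdots\otimes e\otimes\cdots\otimes1$, with $e$ in the $i$-th place, where $e\in E$ is a monomial of positive degree.
\end{itemize}
No constants occur in these operators. The derivations kill all variables other than $x$. In the $i$-th factor the variables outside $Y_i$ are replaced by zero.

A {\em submodule} is a subspace invariant under the admissible operators. An ascending chain $S_j$ is {\em locally stationary} if $S_j(Y)$ is stationary for every finite set $Y$; we always include the constants in $Y$. A module is {\em locally Noetherian} if all its ascending chains of submodules are locally stationary. This property passes to subquotients and extensions. If a factor is replaced by a tensor product of spaces from the list, we obtain a finite direct sum of models, one for each distribution of the constants.

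A subspace $S$ invariant under (a) is a completely reducible representation of the general linear Lie algebras of the sorts, and is determined by its multilinear elements. If $Y$ contains $d$ variables of each sort, then knowing $S(Y)$ is equivalent to knowing the isotypic components of $S$ with at most $d$ rows for each sort.

Fix a sort $\mathcal X$ and a {\em position} $\pi$, which is either one of the tensor factors or the symbol $dy$ in a factor $\Omega$. Write $\mathcal X=\mathcal X'\sqcup\{z\}\sqcup\mathcal X''$ with $\mathcal X'$ and $\mathcal X''$ infinite. Let $\rho^0$ delete the terms that have a variable of $\mathcal X$ at $\pi$, and let $\rho$ delete those that have a variable of $\mathcal X'$ at $\pi$. Put $S^0=\rho^0S$. Let $S^1$ consist of the elements of $\rho S$ that are linear in $z$ and have $z$ at $\pi$ in every term.

\begin{Lem}\label{sort}
Let $S_j$ be an ascending chain of subspaces invariant under {\rm(a)}. If the chains $S_j^0$ and $S_j^1$ are locally stationary, then so is $S_j$.
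\end{Lem}
\Proof
We first show that $S\subseteq T$, $S^0=T^0$ and $S^1=T^1$ imply $S=T$. Let $V$ be a multilinear component whose variables of sort $\mathcal X$ are $x_1,\ldots,x_n$. Let $V_k$ be the span of the terms having one of $x_1,\ldots,x_k$ at $\pi$, so that $0=V_0\subseteq\cdots\subseteq V_n\subseteq V$. Rename the variables so that $x_1,\ldots,x_{k-1}\in\mathcal X'$, $x_k=z$ and $x_{k+1},\ldots,x_n\in\mathcal X''$. Then $\rho$ identifies $(S\cap V_k)/(S\cap V_{k-1})$ with a multilinear component of $S^1$. Likewise $(S\cap V)/(S\cap V_n)$ is a component of $S^0$. Hence $S\cap V=T\cap V$.

Now fix $d$. Choose $j_0$ from which on the components of $S_j^0$ and $S_j^1$ with at most $d$ rows for each sort do not change; for $S_j^1$ we count $\mathcal X'$ and $\mathcal X''$ as sorts. For $j\geq j_0$, let $T$ be the sum of $S=S_{j_0}$ and the components of $S_j$ with at most $d$ rows. Both $T^0/S^0$ and $T^1/S^1$ are subquotients of restrictions of $T/S$. Restriction does not increase the number of rows, so both are zero by the choice of $j_0$. Thus $T=S$.
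\ctd

Let $\mathfrak n$ be the ideal of $\gr\E(\bar B)$ generated by $\mathfrak m$ and all $\p(a,b)$ with $a$ even. Put $\Gamma=\gr\E(\bar B)/\mathfrak n=\bigoplus_{m\geq0}\Gamma_m$. Then $\Gamma_0=F$, and $\Gamma_1$ is a natural quotient of $\bar B\otimes\bar B$.

\begin{Lem}\label{gamma}
For finite $Y$ the ideal $\mathfrak n(Y)$ is nilpotent. The $E$-module $\bigoplus_{m\geq2}\Gamma_m$ is a natural quotient of $\Sigma$.
\end{Lem}
\Proof
Embed $\bar B(Y)$ in $(\OO\oplus\MM)\otimes L$, where $L$ is a field of rational functions. The operators $\varphi^a_y$ of \eqref{move} extend to $L$-linear operators on this 12-dimensional space. For even $a_1,\ldots,a_n$, Lemma \ref{pbw} and \eqref{move} give
\[
a_1\wedge\cdots\wedge a_n\wedge c\wedge\cdots=\pm\sum_{y_1,\ldots,y_n\in Y}y_n\wedge\cdots\wedge y_1\wedge\varphi^{a_1}_{y_1}\cdots\varphi^{a_n}_{y_n}(c)\wedge\cdots,
\]
with a sign that depends only on $n$. Alternate over $a_1,\ldots,a_n$. The left side is multiplied by $n!$. The right side vanishes for $n>144|Y|$, since the $n$ tuples $(\varphi^{a_i}_y)_{y\in Y}$ are then linearly dependent over $L$. As $\mathfrak m^3=0$, the ideal $\mathfrak n(Y)$ is nilpotent.

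For $m\geq2$, the space $\Gamma_m$ is spanned by the values of the symmetric function $\omega(b_1,\ldots,b_{2m})=b_1\wedge\cdots\wedge b_{2m}$ of odd arguments. For even $a$, identity \eqref{cyc} gives
\[
\omega(ab_1,b_2,\ldots)=\omega(b_1,b_2a,\ldots).
\]
Let $I$ be the space of odd $b$ with $\omega(b,\ldots)=0$ identically. It is closed under multiplication by even elements. As in Lemma \ref{solv}, moving $a$ through three arguments shows that $[a,b]\in I$ for even $a$ and odd $b$.

The odd part of $\bar B$ coincides with that of the associative algebra $P_\MM$. In $P_\MM$ even elements commute, and $b_1b_2b_3=b_3b_2b_1$ for odd $b_i$. Together with $[b_1b_2,b_3]\in I$, this shows that a product of three odd elements is symmetric modulo $I$. It follows that $I$ contains every odd element $v[x,x']v'$, where $x,x'$ are variables and $v,v'$ are possibly empty words. Indeed, if $x,x'$ are even, this element is zero. If they are odd, then one of $v,v'$ is odd and we use the symmetry. If $[x,x']$ is odd, it lies in $I$, and the element is congruent to $[x,x']vv'\in I$.

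Thus $\omega$ is a symmetric $C_0$-balanced function on $C_1$, as required.
\ctd

\begin{Lem}\label{basic}
If all basic models are locally Noetherian, then so are all models. For a model with $q$ quadratic factors and no factors $\E(\bar B)$ or $\Omega(\bar B)$, only the basic models with $q$ quadratic factors are needed.
\end{Lem}
\Proof
We first replace the factors $\Omega$ by factors $\E$, one at a time. Let $\pi$ be the symbol $dy$ in the chosen factor. The terms in which $y$ belongs to one of the first $k$ sorts span a submodule, because an admissible derivation never introduces a later sort. Let $\M_k$ be the quotient by this submodule. When $k$ is the number of sorts, only differentials of constants remain. Then $\M_k$ is a finite direct sum of models with $\E$ in place of the chosen $\Omega$.

We descend from $\M_{k+1}$ to $\M_k$. Apply Lemma \ref{sort} to $\M_k$ and the $(k+1)$-st sort $\mathcal X$. For a submodule $S$, the space $S^0$ is a submodule of $\M_{k+1}$. Replace $\mathcal X$ by two sorts $\mathcal X'<\mathcal X''$. The operators admissible for the new sorts were admissible before. They preserve the kernel of $\rho$ and the span of the terms containing $dz$. Erasing $dz$, we see that $S^1$ is a submodule of a model with $\E$ in place of the chosen $\Omega$. This completes the descent to $\M_0=\M$.

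Now let $\M$ have no factors $\Omega$. Filter it by the sum of the filtration degrees in the factors $\E$ and the degrees $m$ in the factors $\Sigma$. Derivations preserve this filtration. The operator $p_e$ raises it by $\deg e$ and induces $p_e$ on the associated graded space. So we may replace each $\E$ by $\gr\E$.

Fix a finite set $Y$. By Lemma \ref{gamma}, we may factor out a high power of $\mathfrak n$ in $\gr\E(\bar B)$ without changing the part in the variables $Y$. The space $\mathfrak n^k/\mathfrak n^{k+1}$ is a natural subquotient of
\[
(\bar B\oplus\bar B\oplus(\bar B\otimes\bar B))^{\otimes k}\otimes\Gamma,
\]
with $E$ acting on $\Gamma$. The factors of the filtration $\Gamma\supset\Gamma_{\geq1}\supset\Gamma_{\geq2}$ are quotients of $F$, $\bar B\otimes\bar B$ and $\Sigma$, compatibly with the action of $E$. Since $\bar B\subseteq P_\OO\oplus P_\MM$, only basic factors remain.

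For $\gr\E(C)$ we use instead the ideal of all elements of positive filtration degree. It is nilpotent on $Y$ by Lemma \ref{pbw}, and the same argument produces only factors $C$.
\ctd

Let $P$ be a quadratic algebra and $Q$ its ideal generated by the ordinary commutators. By \eqref{jac}, $Q$ contains the associators. Let $Y$ be a finite set of variables, some of which are constants, and let $Y^*$ be the set of the others. Realize $P(Y)$ by generic homogeneous elements of $\OO$ or $\MM$ over a polynomial ring, whose elements we call scalars. Let $P_{\rm lin}$ be the part of $P(Y)$ that is linear in every constant.

\begin{Lem}\label{trace}
The space $P_{\rm lin}$ lies in a finitely generated module $\hat P$ over a finitely generated algebra $\K$ of scalars. There is an ideal $\mathfrak c$ of $\K$ with the following properties.
\begin{itemize}
\item[(i)] $\mathfrak c$ is contained in the even part of $P(Y^*)$.
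\item[(ii)] For every $k$ there is an $n$ with $Q^n\cap P_{\rm lin}\subseteq\mathfrak c^k\hat P$.
\end{itemize}
\end{Lem}
\Proof
Let $t$ be the ordinary trace, and put $\nu(a,b)=t(a)t(b)-t(ab)$. In $\OO$ and $\MM$ we have
\[
a\circ b=t(a)b+t(b)a-\nu(a,b),\qquad t(c)\nu(a,b)=\nu(ca,b)+\nu(a,cb).
\]
Let $\K(Y)$ be the unital algebra generated by $t(P(Y))$, and let $\K^+$ be its part of positive degree. Put $V=\K(Y)+\K(Y)P(Y)$. Modulo $\K^+V$ the algebra $P(Y)$ is anticommutative, and an anticommutative alternative algebra is nilpotent of index at most 4 \cite[p.~122]{ZSSS}. Hence words of length at least 4 lie in $\K^+V$, and $V$ is a finitely generated $\K(Y)$-module. A word of length at least 7 is a product of two words, one of length at least 4, so its trace lies in $(\K^+)^2$. Thus $\K(Y)$ is finitely generated. Take $\K=\K(Y^*)$, and let $\hat P$ be the part of $V$ linear in every constant.

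Let $\mathfrak c$ be generated by the scalars $w^2$, where $w=[u,c]$, $u=[a,b]$ and $a,b,c\in P(Y^*)$. Since $t(u)=0$, for $f\in P(Y^*)$ we have
\[
t(f)w=[f\circ u,c]\in P(Y^*).
\]
Therefore $\nu(f,g)w^2\in P(Y^*)$ for all $f,g\in F+P(Y^*)$. By the second formula above, the elements $\nu(f,g)$ span $\K$. As scalars are even, this proves (i).

Factor $P(Y)$ by $\mathfrak c^kP(Y)$ and by the elements of degree at least 2 in some constant. The result is a finitely generated alternative PI-algebra, so its Jacobson radical is nilpotent \cite{Sh83}. Its primitive quotients are finite-dimensional central simple algebras over their centers. The constants and $\mathfrak c$ vanish in them, so they satisfy $[[a,b],c]^2=0$. This identity fails in $M_2(F)$, so these quotients are fields. Hence the image of $Q$ is nilpotent, which proves (ii).
\ctd

\begin{Prop}\label{models}
Every model is locally Noetherian.
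\end{Prop}
\Proof
By Lemma \ref{basic}, it suffices to consider a basic model $\M$. We use induction on the number $q$ of its quadratic factors. Let $S_j$ be an ascending chain of submodules.

{\it Step 1.} We show that the $S_j$ may be assumed invariant under the following further operators, for each $i$. If $P_i$ is $C$ or $\Sigma$, they are the multiplications of the $i$-th factor by $C_0$. If $P_i$ is quadratic, they are the multiplications by the ideals $\mathfrak c$ of Lemma \ref{trace}. In both cases the multipliers are taken in the variables of $Y_i$ other than constants.

Suppose this has been achieved for the factors before the $i$-th. We use induction on the number of sorts in $Y_i$. If there are none, there is nothing to prove. Otherwise let $\mathcal X$ be the latest sort in $Y_i$, and apply Lemma \ref{sort} with $\pi$ the $i$-th factor. The spaces $S_j^0$ are submodules of the model in which $\mathcal X$ has been removed from $Y_i$, so the induction applies to them.

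For $S_j^1$, replace $\mathcal X$ by two sorts, this time ordered as $\mathcal X''<\mathcal X'$. Remove $\mathcal X'$ from $Y_i$, and make $z$ a constant belonging to $Y_i$. The map $\rho$ commutes with the admissible operators of the new model, so the $S_j^1$ are submodules of it. They are also invariant under $z\mapsto wz$ for every even polynomial $w$ in the variables of the sorts that remain in $Y_i$. Indeed, this derivation is a sum of operators admissible in the old model, by the choice of $\mathcal X$. On elements linear in $z$, and for $w$ in $C_0$ or in $\mathfrak c$, it is exactly multiplication of the $i$-th factor by $w$.

In both cases the multiplications in the earlier factors are retained, since they do not change the $i$-th factor. The list of factors is unchanged. This completes Step 1.

{\it Step 2.} Fix a finite set $Y$. For a quadratic factor let $\hat P_i,\K_i,\mathfrak c_i$ be given by Lemma \ref{trace} for $Y\cap Y_i$. For any other factor let $\hat P_i$ be the part of $P_i(Y\cap Y_i)$ linear in its constants, and let $\K_i$ be $C_0$ in the remaining variables of $Y\cap Y_i$. Then
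\[
\M(Y)\subseteq\hat\M=\hat P_1\otimes\cdots\otimes\hat P_r.
\]
Let $\mathcal R$ be the commutative algebra of operators on $\hat\M$ generated by all the $\K_i$ and the $p_{e^k}$, where $1\leq k\leq r$ and $e=\p(y,y')$ with $y,y'\in Y$ not constants. It is finitely generated. A factor $C$ is finite over $\K_i$. A factor $\Sigma$ is finite over the algebra generated by $\K_i$ and these elements $e$. By Newton's formulas, the action of $e$ on any single factor is integral over $\mathcal R$. Hence $\hat\M$ is a finitely generated $\mathcal R$-module.

Let $\mathfrak a$ be the product of the ideals $\mathfrak c_i\mathcal R$ over the quadratic factors, with $\mathfrak a=\mathcal R$ if $q=0$. By Step 1, $\mathfrak aS_j(Y)\subseteq S_j(Y)$. Put $S=\bigcup_jS_j(Y)$, and choose $j_0$ with $\mathcal RS=\mathcal RS_{j_0}(Y)$. By the Artin--Rees lemma, for some $k$,
\[
S\cap\mathfrak a^k\hat\M\subseteq\mathfrak a\mathcal RS=\mathfrak aS_{j_0}(Y)\subseteq S_{j_0}(Y).
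\]
Let $\M'\subseteq\M$ be the submodule obtained by replacing each quadratic factor $P_i$ by $Q_i^n$. For large $n$, Lemma \ref{trace} gives $\M'(Y)\subseteq\mathfrak a^k\hat\M$. So the chain $S_j(Y)\cap\M'$ is stationary. If $q=0$, then $\M'=\M$ and we are done.

{\it Step 3.} It remains to show that $\M/\M'$ is locally Noetherian. It embeds in a direct sum of $q$ modules, in each of which one quadratic factor $P_i$ is replaced by $P_i/Q_i^n$. The latter is a natural quotient of the ordinary free alternative algebra modulo the $n$-th power of its commutator ideal. Apply Lemma \ref{layers} with parities ignored. It shows that $P_i/Q_i^n$ has a finite natural filtration whose factors are subquotients of direct sums of tensor products of $C$, $\E(C)$ and $\Omega(C)$. The resulting models have $q-1$ quadratic factors. They are locally Noetherian by Lemma \ref{basic} and the induction hypothesis.
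\ctd

\section{Finite generation of the centers.}

\begin{Prop}\label{super}
For every $n$, each ascending chain of subspaces of $B/K^n$ invariant under the even derivations of $B$ is locally stationary.
\end{Prop}
\Proof
Take the even and the odd variables as the two sorts, with no constants. It suffices to consider $B/K$ and the spaces $K^i/K^{i+1}$. For $B/K\subseteq P_\OO\oplus P_\MM$ we apply Proposition \ref{models}. By Lemma \ref{layers}, the remaining cases reduce to subspaces of $(K/K^2)^{\otimes i}$ invariant under even derivations.

We claim that such a subspace is also invariant under the operators $p_e$. Let $e=\p_1\cdots\p_k$ be a monomial of $E$, and let $\theta$ be the derivation of $B$ with $\theta(x)=\p_1\cdots\p_k(x)$ for every variable $x$. By \eqref{central}, $\p_k$ is a derivation of $B$ into $K$, and $\p_1,\ldots,\p_{k-1}$ are bimodule endomorphisms of $K/K^2$. So $\theta$ and $\p_1\cdots\p_k$ both induce derivations $B\to K/K^2$. They agree on the generators and are therefore equal. Thus $\theta$ acts as $e$ on $K/K^2$, and as $p_e$ on $(K/K^2)^{\otimes i}$. This proves the claim.

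By Lemma \ref{layers}, $K/K^2$ is an extension of a subbimodule of $\Omega(\bar B)$ by a subquotient of $\E(\bar B)\otimes\bar B\otimes\bar B$. All the maps involved are natural and $E$-linear. Hence $(K/K^2)^{\otimes i}$ has a finite filtration by submodules whose factors are subquotients of finite direct sums of models. Proposition \ref{models} completes the proof.
\ctd

\begin{Th}\label{main}
Over a field of characteristic $0$, every $T$-space of $Alt[X]$ is finitely generated. In particular, the center $Z$ and the associative center $N$ are finitely generated as $T$-spaces, and hence as verbal subalgebras.
\end{Th}
\Proof
We prove the ascending chain condition. First let $S_j$ be a chain of $T$-spaces containing $U^2$. By Lemma \ref{hook}, there is a $d$ such that all diagrams of $A/U^2$ satisfy $\lambda_{d+1}\leq d$. Let $Y$ consist of $d$ even and $d$ odd variables, and choose $n$ as in Proposition \ref{Knil}. Then
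\[
\tilde S_j(Y)=(\tilde S_j+K^n)(Y),
\]
and this chain is stationary by Proposition \ref{super}. The Schur functor of a diagram with $\lambda_{d+1}\leq d$ is nonzero on a superspace of dimension $d|d$ \cite{BR}. Hence $\tilde S_j(Y)=\tilde S_{j+1}(Y)$ implies $S_j=S_{j+1}$, and the chain $S_j$ is stationary.

By Lemma \ref{U2}, $D$ embeds in $A/U^2$. So the $T$-spaces contained in $D$ satisfy the ascending chain condition. This already covers $Z$, which lies in $D$ because the free associative algebra without unit has zero center.

For an arbitrary chain $S_j$, the chain $S_j\cap D$ is stationary by the above, and $S_j+D$ is stationary by Shchigolev's theorem \cite{Shc2}. Therefore $S_j$ is stationary.
\ctd

For the series $u_n$ the generators can be named. The results of \cite{SS} are quoted with the numbering of the arXiv version.

\begin{Th}\label{un}
Every $u_n$ lies in the $T$-space generated by $u_4$, $u_8$ and $u_{12}$.
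\end{Th}
\Proof
Work in the free alternative superalgebra on even generators $a_1,a_2,a_3$ and an odd generator $x$. Put $b^{(0)}=b$ and $b^{(i+1)}=[b^{(i)},x]_s$. Since $u_n$ is skew-symmetric in $x_1,\ldots,x_n$ \cite[Theorem 2.1]{SS}, its complete linearization is, up to a nonzero scalar, the skew-symmetrization of
\[
v_n=\sum_{k=1}^3\Bigl(((a_i\circ a_j)^{(n-1)},a_k,x)-(a_k^{(n-1)},a_i\circ a_j,x)\Bigr),
\]
where $\{i,j,k\}=\{1,2,3\}$. Let $\lambda_k$ be the substitution $a_k\mapsto a_k^{(2)}$. These operators commute. After skew-symmetrization they become linear combinations of substitutions of double commutators.

The map $b\mapsto b^{(2)}$ is an even derivation of the Jordan product. So replacing $n$ by $n+2$ applies $\lambda_i+\lambda_j$ to the first term of the $k$-th summand and $\lambda_k$ to the second. Write
\[
\prod_{k=1}^3(\zeta-\lambda_k)(\zeta-\lambda_i-\lambda_j)=\sum_{r=0}^6c_r\zeta^r,\qquad c_r\in F[\lambda_1,\lambda_2,\lambda_3],\quad c_6=1.
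\]
Then $\sum_rc_rv_{n+2r}=0$ for all $n\geq1$. By induction, every $u_n$ lies in the $T$-space generated by $u_1,\ldots,u_{12}$. Among these only $u_4,u_5,u_8,u_9,u_{12}$ are nonzero \cite[Sections 2 and 3]{SS}. Finally, $u_{4m+1}$ is a multiple of a substitution instance of the linearized $u_{4m}$, by the proof of \cite[Proposition 4.1]{SS}.
\ctd

\section{Some known results and open questions}

Theorem \ref{main} applies to the central polynomials of any alternative algebra of characteristic 0, since they form a $T$-space. It applies to $T$-ideals as well, and so it contains the finite basis theorem of \cite{Il}. Its first assertion is false in positive characteristic, where already the free associative algebra has $T$-spaces that are not finitely generated; see \cite{Shc1}.

The smallest known central elements have degree 7. They are the elements of Filippov \cite{Fil} and of Hentzel and Peresi \cite{HP}, and the element $u_4$. Our proof gives no bound for the degrees of generators of $Z$ or $N$.

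\smallskip
{\bf Question:} {\it What is the least $d$ such that $Z$ is generated as a $T$-space by elements of degree at most $d$?}
\smallskip

Shestakov and Sverchkov also asked whether $u_4$ alone generates all the $u_n$ as a verbal subalgebra. We do not settle this. Theorem \ref{un} reduces it to the following two cases.

\smallskip
{\bf Question:} {\it Do $u_8$ and $u_{12}$ lie in the verbal subalgebra generated by $u_4$?}

\end{document}
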